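\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}
\title{The Lightest Baryonic Q-ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gauss's law gives a lower bound on the energy of every classical
configuration of the scalar and gauge fields of the MSSM at fixed baryon
number $B$. When supersymmetry breaking is mediated by gluons, the $udd$
Q-ball meets this bound to a relative accuracy $(M/3mB)^2$, where $M$ is its
mass and $m$ is essentially the squark mass. For a dark-matter B-ball this is
below $10^{-7}$. I also find the mass at large $B$ to relative order
$(\ln B)^{-2}$, and show that the $udd$ ball remains asymptotically the
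lightest state when electroweak mediation is included.
\end{abstract}

\section{B-balls in the Full Gauge Theory}

A scalar field can store a conserved charge in a non-topological soliton, or
Q-ball~\cite{q}. Squarks carry baryon number, so the Minimal Supersymmetric
Standard Model (MSSM) has baryonic solitons, or B-balls~\cite{mssm}. Along a
flat direction whose potential levels off, their mass grows only as
$B^{3/4}$~\cite{dks}. Large B-balls are then lighter than nucleons with the
same baryon number and may be the dark matter~\cite{ks}. Kusenko's
review~\cite{review} estimates the mass as $(1~{\rm TeV})\,B^{3/4}$ and infers
complete stability for $B>10^{12}$.

That argument follows one scalar field, chosen in advance, and compares the
soliton only with nucleons. Complete stability also requires a comparison with
all other configurations of squarks, sleptons and gauge fields. Kusenko,
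Shaposhnikov and Tinyakov~\cite{kst} imposed Gauss's law on configurations
without gauge fields. This gives an upper bound on the ground-state energy,
and they noted that the true minimum might involve gauge fields. Hisano,
Nojiri and Okada~\cite{hno} observed that only the lightest B-ball of a given
charge can be stable, but did not identify it. Some B-balls do gain energy by
leaving the flat direction and acquiring an electric charge~\cite{sk,hky}.
Most recently, Heeck and Zhi~\cite{hz} treated one scalar with an abelian gauge
field in a flat potential, and left the full supersymmetric problem open. I
know of no earlier lower bound that matches the flat-direction mass in the
full gauge theory. The purpose of this paper is to derive one.

I work with the classical bosonic fields throughout. Arrange
$\tilde q_L,\tilde u_R,\tilde d_R$ as the columns of a $3\times12$ matrix
$\Phi$. Color acts on the left and the electroweak group on the right. Write
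$|X|^2=\tr XX^\dagger$, and $\|X\|$ for the operator norm of a matrix. Let
\begin{equation}
\Pi=D_0\Phi,\qquad H=\Phi\Phi^\dagger,\qquad J=i(\Phi\Pi^\dagger-\Pi\Phi^\dagger).
\end{equation}
The eigenvalues of $H$ are $h_i=\sigma_i^2$, with
$\sigma_1\ge\sigma_2\ge\sigma_3\ge0$. The baryon number and the color Gauss
law are
\begin{equation}
B=\frac13\int\tr J,\qquad (D_kE_k)^a=g\tr(T^aJ),
\label{gauss}
\end{equation}
where $\tr T^aT^b=\delta^{ab}/2$. Dropping non-negative terms from the energy
gives
\begin{equation}
\cE\ge\int d^3x\left[|\Pi|^2+|D_k\Phi|^2+\tfrac12E^a_kE^a_k+V\right],
\label{energy}
\end{equation}
where $V$ is the potential of all the scalars.

A \emph{configuration} is a smooth set of initial data that has finite energy
and square-integrable $\Phi$, and obeys the Gauss laws. It need not be
spherical, stationary or close to a flat direction. Let $M(B)$ be the infimum
of $\cE$ over configurations with baryon number $B$.

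The configuration to be beaten is the $udd$ ball~\cite{kst}. It has no gauge
fields, and $\tilde u_R$, $\tilde d_R$, $\tilde s_R$ take the common value
$\sigma(x)e^{i\omega t}$ in three different colors. All $F$-terms, $D$-terms
and gauge charge densities vanish, and $B=2\omega\int\sigma^2$. If the
potential along this direction is $3u(\sigma^2)$, the mass of the ball is
\begin{equation}
M_0(B)=3\inf_\sigma\left\{\frac{B^2}{4\int\sigma^2}
+\int\left[|\nabla\sigma|^2+u(\sigma^2)\right]\right\}.
\label{M0}
\end{equation}

\section{A Mass Bound from Gauss's Law}

Let $u$ be continuous, concave and non-decreasing, with $u(0)=0$ and $u(h)>0$
for $h>0$. There is a unique $h_*>0$ at which
\begin{equation}
\frac{u(h_*)}{h_*}=\frac{2g^2h_*}{27}\equiv m_*^2 .
\label{mstar}
\end{equation}
In gauge mediation $m_*$ will be close to the squark mass.

\begin{theorem}
Suppose that $V\ge\tr u(H)$ for all values of the scalar fields. Let $B>0$ and
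$0<\mu\le3m_*$. Every configuration, with energy $\cE$ and baryon number $B'$,
satisfies
\begin{equation}
\cE+\mu|B-B'|\ \ge\ \left(1-\frac{\mu^2}{9m_*^2}\right)\min\{M_0(B),\mu B\}.
\label{main}
\end{equation}
If also $V=3u(\sigma^2)$ along the $udd$ direction, then for every $B>0$
\begin{equation}
1-\left(\frac{M_0(B)}{3m_*B}\right)^2\ \le\ \frac{M(B)}{M_0(B)}\ \le\ 1 .
\label{sandwich}
\end{equation}
\end{theorem}

The hypothesis allows a squark field confined to one color to have a lower
plateau than the $udd$ direction, as it does in gauge mediation. What prevents
such a field from forming a lighter soliton is Gauss's law, which forces each
color to carry its share of the charge. The difficulty is that classical
Yang--Mills fields can screen color~\cite{sw}, so neutrality cannot be assumed.
As in Ref.~\cite{kst}, I use a multiplier for the constraint. Here it is chosen
to be a Lipschitz function of $\Phi$, which makes it possible to keep arbitrary
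gauge fields.

\paragraph{The multiplier.}
Set $\Delta=h_*/6$ and
\begin{equation}
\rho=\frac{(H+\Delta)^{-1}}{\tr(H+\Delta)^{-1}} .
\end{equation}
Its eigenvalues are $p_i=r_i/\sum_jr_j$, where $r_i=1/(h_i+\Delta)$. Two
properties are needed. The first is
\begin{equation}
\tr(D_k\rho)^2\le\frac{|D_k\Phi|^2}{4\Delta}.
\label{lip}
\end{equation}
To check it, choose bases in which $\Phi$ is diagonal at the given point, and
let $X$ be a variation of $\Phi$. For $i\ne j$,
\[
|d\rho_{ij}|=\frac{r_ir_j}{\sum_l r_l}\,|\sigma_jX_{ij}+\sigma_i\bar X_{ji}|
\le\frac{|\sigma_jX_{ij}+\sigma_i\bar X_{ji}|}{h_i+h_j+2\Delta}.
\]
Since $(h_i+h_j+2\Delta)^2\ge8\Delta(h_i+h_j)$, we get
$|d\rho_{ij}|^2\le(|X_{ij}|^2+|X_{ji}|^2)/8\Delta$. On the diagonal,
\[
d\rho_{ii}=\sum_j(p_i\delta_{ij}-p_ip_j)a_j,\qquad
a_j=-2r_j\sigma_j\,{\rm Re}\,X_{jj},\qquad |a_j|\le|X_{jj}|/\sqrt\Delta .
\]
The symmetric matrix $p_i\delta_{ij}-p_ip_j$ has absolute row sums
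$2p_i(1-p_i)\le1/2$, so its norm is at most $1/2$. Adding the entries gives
$\tr(d\rho)^2\le|X|^2/4\Delta$. The matrix $\rho$ is color covariant and
electroweak invariant, so $X=D_k\Phi$ yields (\ref{lip}).

The second property involves
\[
I(H)=\min_{\sum q_i=1}\sum_iq_i^2h_i=\Big(\sum_ih_i^{-1}\Big)^{-1},
\]
which vanishes if $h_3=0$. The numbers $p_i$ minimize $\sum q_i^2(h_i+\Delta)$
subject to $\sum q_i=1$, and $\sum p_i^2\ge1/3$. Comparison with a non-negative
minimizer for $I$ gives $\tr\rho^2H\le I+2\Delta/3$. Comparison with $q_i=1/3$
gives $\tr\rho^2H\le\frac19\tr H$. By concavity,
$\min(h_*,h)\le u(h)/m_*^2$. Therefore
\begin{equation}
\tr\rho^2H\le I(H)+\frac19\min(h_*,\tr H)\le I(H)+\frac{\tr u(H)}{9m_*^2}.
\label{storage}
\end{equation}

\paragraph{Eliminating the momenta and the electric field.}
Write $\rho-\frac13=\lambda^aT^a$. By (\ref{gauss}),
\begin{equation}
B'=\int\tr\rho J-\frac1g\int\lambda^a(D_kE_k)^a
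=\int\tr\rho J+\frac1g\int(D_k\lambda)^aE^a_k .
\end{equation}
There is no surface term, because $|\lambda|\le{\rm const}\,|\Phi|$ and both
$\Phi$ and $E$ are square integrable. Completing squares,
\[
\mu\tr\rho J\le|\Pi|^2+\mu^2\tr\rho^2H,\qquad
\frac\mu g(D_k\lambda)^aE_k^a\le\frac12E^a_kE^a_k+\frac{\mu^2}{g^2}\tr(D_k\rho)^2 .
\]
Now use (\ref{energy}), (\ref{lip}), (\ref{storage}) and $4g^2\Delta=9m_*^2$.
For every $\mu\ge0$,
\begin{equation}
\cE\ge\mu B'-\mu^2\cI+\left(1-\frac{\mu^2}{9m_*^2}\right)S,
\label{master}
\end{equation}
where $\cI=\int I(H)$ and $S=\int[\,|D_k\Phi|^2+\tr u(H)\,]$.

\paragraph{Separating the colors.}
Mirsky's inequality~\cite{mirsky} states that the ordered singular values of
two matrices obey $\sum_i|\sigma_i(X)-\sigma_i(X')|^2\le|X-X'|^2$. Apply it in
a gauge in which the vector potentials vanish at the given point. This gives
$\sum_i|\nabla\sigma_i|^2\le|D_k\Phi|^2$ almost everywhere.

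Suppose $\cI>0$, and put $N_i=\int\sigma_i^2$. Inserting the constants
$q_i\propto1/N_i$ in the definition of $I$ shows that $1/\cI\ge\sum_i1/N_i$.
Hence, for any $b\ge0$,
\begin{equation}
\frac{b^2}{4\cI}+S\ge\sum_{i=1}^3\left\{\frac{b^2}{4N_i}
+\int\left[|\nabla\sigma_i|^2+u(\sigma_i^2)\right]\right\}\ge M_0(b).
\label{colors}
\end{equation}

Take $b=\min(B,2\mu\cI)$, and use (\ref{master}) with
$\mu'=b/2\cI\le\mu$ in place of $\mu$. Either $b=B$ or $\mu'=\mu$, so
$\mu'B-\mu'^2\cI=\mu(B-b)+b^2/4\cI$. It follows that
\begin{equation}
\cE+\mu|B-B'|\ge\left(1-\frac{\mu^2}{9m_*^2}\right)\left[M_0(b)+\mu(B-b)\right].
\label{almost}
\end{equation}
If $\cI=0$, this holds with $b=0$ directly from (\ref{master}).

Finally, $M_0$ is concave and $M_0(0)=0$. Indeed, replacing $\sigma(x)$ by
$\sigma(x/b^{1/3})$ writes $M_0(b)$ as an infimum of functions
$c_1b+c_2b^{1/3}$ with $c_1,c_2>0$. The square bracket in (\ref{almost}) is
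therefore smallest at $b=0$ or $b=B$, which proves (\ref{main}). Setting $B'=B$
and $\mu=M_0(B)/B$ gives the lower bound in (\ref{sandwich}); that bound is
trivial if this $\mu$ exceeds $3m_*$. The $udd$ ball gives the upper bound.
\hfill$\square$

\medskip
The proof uses neither lepton number nor electric neutrality. It covers
electrically charged solitons and any number of separate solitons.

\section{The Potential in Gauge Mediation}

The two-loop potential on flat directions was computed by de Gouv\^ea, Moroi
and Murayama~\cite{gmm}. I use the spectral form of Intriligator and Sudano,
equations (3.1) and (4.3) of Ref.~\cite{is}, summed over the gauge bosons. For
degenerate $SU(5)$ messengers of mass $\Lambda$, at leading order in the
supersymmetry-breaking $F$-term, it reads
\begin{align}
V_{\rm soft}&=\int_0^\infty d\nu(s)\,\tr\left[Y\frac{\cM}{s+\cM}\right],\label{soft}\\
d\nu(s)&=\frac{3m^2\Lambda^2}{8g^2}\,s\,ds\int_0^1
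\frac{x(1-x)\,dx}{[\Lambda^2+x(1-x)s]^2}.\label{nu}
\end{align}
Here $\cM$ is the field-dependent $12\times12$ mass-squared matrix of the gauge
bosons, and $m$ is the gluon-mediated squark mass. The diagonal matrix $Y$
equals $1$ on $SU(3)$, $y_2=g_2^2/g^2$ on $SU(2)$, and $y_1=5g'^2/3g^2$ on
$U(1)$.

The model I study is $V=V_F+V_D+V_{\rm soft}$. The first two terms are the
non-negative supersymmetric terms of the renormalizable MSSM with $R$-parity.
The couplings are held fixed, and the soft terms that break the electroweak
symmetry are omitted. Equation (\ref{soft}) is taken as the definition of
$V_{\rm soft}$ off the flat directions as well.

Consider first \emph{gluon mediation}, in which $V_{\rm soft}$ keeps only the
block $\cM_{ab}=g^2\tr(\{T^a,T^b\}H)$. All gauge fields, $D$-terms and
$F$-terms are retained. Define the increasing concave function
\begin{equation}
u(h)=\frac83\int d\nu(s)\,\frac{g^2h}{s+g^2h}.
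\label{u}
\end{equation}
Let $\tau_\alpha$ be the eight generators that diagonalize the gluon block,
normalized like $T^a$. In the eigenbasis of $H$, the gluon masses are
\[
m_\alpha^2=g^2\sum_ic_{\alpha i}h_i,\qquad c_{\alpha i}=2(\tau_\alpha^2)_{ii}\ge0 .
\]
The normalization gives $\sum_ic_{\alpha i}=1$, and the Casimir gives
$\sum_\alpha c_{\alpha i}=8/3$. By Jensen's inequality,
\begin{equation}
V_{\rm soft}=\frac38\sum_\alpha u(m_\alpha^2/g^2)
\ge\frac38\sum_{\alpha,i}c_{\alpha i}u(h_i)=\tr u(H),
\label{jensen}
\end{equation}
with equality when $H\propto1$. \emph{Both parts of Theorem 1 thus hold in
gluon mediation.} The same is true for any positive measure $\nu$ for which
(\ref{u}) converges.

For the measure (\ref{nu}), integration over $s$ gives
\begin{equation}
u(h)=m^2h\int_0^1f\big(x(1-x)z\big)\,dx,\qquad
f(c)=\frac{c\ln c-c+1}{(c-1)^2},\qquad z=\frac{g^2h}{\Lambda^2}.
\end{equation}
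Since $f(0)=1$, one has $m_*\to m$ as $m/\Lambda\to0$. At large $z$, write
\[
z\int_0^1f\,dx=2\int_0^{z/4}\frac{f(c)\,dc}{\sqrt{1-4c/z}},\qquad
f(c)=\frac{\ln c-1}{c}+O\!\left(\frac{\ln c}{c^2}\right).
\]
Without the square root, the right side is $\ln^2(z/4)-2\ln z+O(1)$. The square
root adds $2\ln4\,\ln z+O(1)$, because
$\int_0^1[(1-v)^{-1/2}-1]\,dv/v=\ln4$. This recovers the double logarithm of
Ref.~\cite{gmm} in the form
\begin{equation}
u(h)=\frac{m^2\Lambda^2}{g^2}\left[\ln^2\frac{g^2h}{e\Lambda^2}+O(1)\right].
\label{ularge}
\end{equation}

\section{The Mass of a Large B-ball}

For an exactly flat plateau, the coefficient of $B^{3/4}$ is
known~\cite{dks}, and analytic approximations to the power corrections are
available~\cite{ehs,hz}. A logarithmic potential has much larger corrections,
which have been fitted numerically~\cite{hno}. The next result determines the
leading one.

\begin{theorem}
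Let $u$ be as in Section 2, with $u(h)=u_0\ell^p[1+O(\ell^{-2})]$ as
$\ell=\ln(h/h_0)\to\infty$, for some $p\ge0$. Define $h_B>0$ by
\begin{equation}
h_B=\frac{\kappa^2}{2}\sqrt{B\,u(h_B)},\qquad
\kappa=\frac1{2\pi}\exp\left(\frac13-\frac{3\zeta(3)}{2\pi^2}\right)\approx0.185 .
\end{equation}
Then, as $B\to\infty$,
\begin{equation}
M_0(B)=4\sqrt2\,\pi\,u(h_B)^{1/4}B^{3/4}\left[1+O\big((\ln B)^{-2}\big)\right].
\label{mass}
\end{equation}
\end{theorem}

The constant $\kappa$ is the geometric mean of the usual profile
$\chi=\sin(\pi r)/\pi r$ over the unit ball $\Omega$. Indeed, the series
$\ln\sin\pi r=-\ln2-\sum_n\cos(2\pi nr)/n$ gives
\begin{equation}
\int_\Omega\ln(\chi/\kappa)=0 .
\label{kappa}
\end{equation}
We also have $\int_\Omega\chi^2=2/\pi$ and $\int_\Omega|\nabla\chi|^2=2\pi$.

To prove the theorem, let $L=\ln(h_B/h_0)\sim\frac12\ln B$ and
$R=[B/4u(h_B)]^{1/4}$. Substituting $\sigma=\sqrt{h_B}\,\psi(x/R)/\kappa$ in
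(\ref{M0}) gives
\[
M_0=\frac{3B}{4R}\inf_\psi G,\qquad
G=\frac4{\int\psi^2}+\int\left[|\nabla\psi|^2+v(\psi)\right],\qquad
v(\psi)=\frac{u(h_B\psi^2/\kappa^2)}{u(h_B)} .
\]
We must show that $\inf G=16\pi/3+O(L^{-2})$. For $|\ln\psi|\le L/4$,
\begin{equation}
v(\psi)=1+\frac{2p}{L}\ln\frac\psi\kappa+O\!\left(\frac{1+\ln^2\psi}{L^2}\right).
\label{vexp}
\end{equation}
For the upper bound, take $\psi=\chi$ in $\Omega$ and zero outside, and use
(\ref{kappa}). The shell where $\chi<e^{-L/4}$ contributes an exponentially
small amount.

For the lower bound we may assume $G\le17$. Symmetric decreasing rearrangement
does not increase $G$~\cite{ll}, so we may also take $\psi$ non-negative,
radial and non-increasing. Below, $C$ denotes constants independent of $\psi$
and $L$.

Put $a=L^{-2}$, so that $v(a)\ge1-C\ln L/L$. By concavity,
$v(\psi)\ge v(a)\min(1,\psi^2/a^2)$. The set $\{\psi>a\}$ is therefore a ball of
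bounded radius $r$, and the $L^2$ norm of $\min(\psi,a)$ is at most $Ca$. Write
\[
(\psi-a)_+=c\,\varphi(x/r),\qquad \int_\Omega\varphi^2=\frac2\pi,\qquad
\int_\Omega|\nabla\varphi|^2=2\pi+d^2 ,
\]
where $\varphi\ge0$ vanishes on $\partial\Omega$. The bounds
$\int\psi^2\ge4/17$ and $\int|\nabla\psi|^2\le17$, together with Poincar\'e's
inequality, confine $c$ and $r$ to a fixed compact subset of $(0,\infty)$.
Hence
\begin{equation}
G\ge\frac{2\pi}{c^2r^3}+c^2r(2\pi+d^2)+r^3\int_\Omega v\big(\max(c\varphi,a)\big)-\frac C{L^2}.
\label{Glow}
\end{equation}

The function $\chi$ is the lowest Dirichlet mode of $\Omega$. The gap to the
next mode, and $\int\varphi\chi\ge0$, imply
$\int|\nabla(\varphi-\chi)|^2\le Cd^2$. Also, $\chi$ is comparable to the
distance from $\partial\Omega$. Hardy's inequality,
$\int_\Omega F^2/(1-|x|)^2\le4\int_\Omega|\nabla F|^2$ for $F$ vanishing on
$\partial\Omega$, then gives
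\[
\int_\Omega(\varphi/\chi-1)^2\le Cd^2 .
\]

Where $|\varphi/\chi-1|\le1/2$ and $\chi\ge a$, use (\ref{vexp}) and
$\ln(\varphi/\chi)\ge-2|\varphi/\chi-1|$. The rest of $\Omega$ has volume at
most $C(d^2+L^{-2})$. There, use
\[
v\ge v(a)\ge1+\frac{2p}L\ln\frac{c\chi}\kappa-\frac{C\ln L}L .
\]
With (\ref{kappa}), the integral in (\ref{Glow}) is then at least
\[
\frac{4\pi}3-\frac{C(|\ln c|+d)}L-\frac{Cd^2\ln L}L-\frac C{L^2}.
\]
The function $2\pi/(c^2r^3)+2\pi c^2r+4\pi r^3/3$ has a positive definite
Hessian in $(\ln c,\ln r)$. It is stationary at $c=r=1$, where it equals
$16\pi/3$. For some $c_0>0$ and all large $L$, therefore,
\[
G\ge\frac{16\pi}3+c_0(\ln^2c+d^2)-\frac{C(|\ln c|+d)}L-\frac C{L^2}
\ge\frac{16\pi}3-\frac{C'}{L^2}. \qquad\square
\]

Combining Theorems 1 and 2 with (\ref{ularge}) gives the ground-state energy of
the full gauge theory in gluon mediation:
\begin{equation}
M(B)=4\sqrt2\,\pi\sqrt{\frac{m\Lambda L}{g}}\;B^{3/4}\left[1+O(L^{-2})\right],
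\qquad L=\ln\frac{\kappa^2g\,m\sqrt B\,L}{2e\Lambda},
\label{massGM}
\end{equation}
where $L$ is the large root of the second equation.

Theorem 2 can be compared with the numerical fit of Ref.~\cite{hno}. In the
notation of that paper, the mass is proportional to $\sqrt{\eta_0}$, with
$\eta_0\simeq4.8\ln(m/q\omega)+7.4$. For the same single-field potential,
(\ref{mass}) gives $\eta_0=\sqrt2\,\pi\ln(\kappa\eta_0m/q\omega)$. At
$\ln(m/q\omega)=10$ and $15$, this equals $54.7$ and $78.5$, while the fit
gives $55.4$ and $79.4$.

\section{Electroweak Interactions Select $udd$}

Let us restore the full potential (\ref{soft}). Electroweak bosons add to the
plateau, but their mixing with gluons can lower it, so the comparison of
directions has to be redone. I assume
\begin{equation}
\tfrac15\le y_1\le y_2,\qquad \tfrac25\le y_2\le1,\qquad m\le g^2\Lambda .
\label{range}
\end{equation}
Typical values at $10^5$~GeV are $y_1\approx0.26$ and $y_2\approx0.45$. Define
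\[
w=\frac{5+4y_1^2}{5+4y_1}\le1,\qquad \theta=\frac{7+w}8 .
\]
In this section $u$ is the function (\ref{u}), and $M_0$ is the corresponding
mass (\ref{M0}).

\begin{theorem}
Under (\ref{range}), $M(B)/M_0(B)\to\theta^{1/4}$ as $B\to\infty$, and the
$udd$ ball attains this limit. If the scalar fields are confined, up to gauge
transformations, to a fixed $D$-flat ray that is not of $udd$ type, the lower
limit of the ratio is at least $(1+y_1/8)^{1/4}$, which exceeds
$\theta^{1/4}$.
\end{theorem}

Here ``$udd$ type'' allows any choice of flavors. On that direction seven
gluons have mass squared $g^2\sigma^2$. The eighth mixes with hypercharge; it
has mass squared $(1+4y_1/5)g^2\sigma^2$, and the expectation value of $Y$ in
this state is $w$. The potential is
\[
\tfrac38\left[7u(\sigma^2)+w\,u\big((1+4y_1/5)\sigma^2\big)\right]\sim3\theta u(\sigma^2),
\]
and Theorem 2 gives the upper bound on $M(B)$.

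The lower bound rests on two lemmas. A vector $x\in\mathbb R^{12}$ of gauge
parameters changes $\Phi$ by $i(\xi\Phi+\Phi t)$. Here $\xi$ is a color
generator and $t$ an electroweak one, with the couplings included, and
\begin{equation}
x\cdot\cM x\ge2|\xi\Phi+\Phi t|^2 .
\label{massform}
\end{equation}
Let $\gamma$ be $+1$ on the doublet columns and $-1$ on the singlet columns.
Let $\cD$ be the traceless part of $\Phi\gamma\Phi^\dagger$. The color $D$-term
gives $V_D\ge\frac14g^2\tr\cD^2$.

\begin{lemma}
Let $W$ be a $3\times12$ matrix with $WW^\dagger=1$ and $W\gamma W^\dagger$
semidefinite. Let $\mathfrak h$ be a Lie algebra of generators with
$\xi W+Wt=0$, and let $P$ be the orthogonal projector onto it in
$\mathbb R^{12}$. Then $\tr Y(1-P)\ge8+y_1$, unless $\dim\mathfrak h=4$. In
that case the rows of $W$ span one $\tilde u_R$ and two $\tilde d_R$ flavors,
and $\tr Y(1-P)=7+w$.
\end{lemma}

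Since $\xi=-WtW^\dagger$, the algebra $\mathfrak h$ embeds in
$su(2)\oplus u(1)$. The $3\times3$ matrix $\xi$ is traceless and
$\|\xi\|\le\|t\|$, so $\tr\xi^2\le2\|t\|^2$. Split $x$ into its color and
electroweak parts $x_c$ and $x_w$. The squark charges give
\[
\|t\|^2\le\max\left(\frac{g_2^2}4+\frac{g'^2}{36},\frac{4g'^2}9\right)|x_w|^2
\le\frac4{15}g_2^2|x_w|^2 .
\]
Thus $|x_c|^2=2\tr\xi^2/g^2\le\frac{16}{15}y_2|x_w|^2$. Every unit vector in
$\mathfrak h$ then has
\[
x\cdot Yx\le\frac{31y_2}{15+16y_2}\le\frac{3y_2}2 .
\]
Since $\tr Y=8+3y_2+y_1$, this settles the case $\dim\mathfrak h\le2$.

If $\dim\mathfrak h\ge3$, its image contains $su(2)$, and the row space of $W$
is $SU(2)$ invariant. A doublet plus a singlet would give $W\gamma W^\dagger$
the eigenvalues $(1,1,-1)$, which is excluded. The row space therefore consists
of singlets, and $\xi=0$ for $t\in su(2)$. In dimension three this gives
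$\tr Y(1-P)=8+y_1$. In dimension four the row space is also invariant under
hypercharge. Its three hypercharges sum to zero, so they are
$(2/3,-1/3,-1/3)$. Then $\mathfrak h$ is the unbroken algebra of a $udd$
direction, and the trace is $7+w$. \hfill$\square$

\begin{lemma}
For each $\eta\in(0,1)$ there is a $Z$ such that, for all scalar fields and all
$s>0$ with $\|\cD\|\le s$,
\begin{equation}
\tr\left[Y\frac\cM{s+\cM}\right]\ge(1-\eta)\,\frac{7+w}3\;\#\{i:h_i\ge Zs\}.
\label{count}
\end{equation}
\end{lemma}

Suppose that there are counterexamples with $Z\to\infty$, and rescale them to
$s=1$. Pass to a subsequence along which exactly $n\ge1$ of the $\sigma_i$
diverge and the others stay bounded. We may also assume that the singular
vectors of $\Phi$ converge, and that $(1+\cM)^{-1}$ converges. Let $\mathcal L$
be the range of the last limit, and $P$ the projector onto it. The left side of
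(\ref{count}) has a limit of at least $\tr Y(1-P)$. To reach a contradiction it
suffices to show that $\tr Y(1-P)\ge n(7+w)/3$.

Each element of $\mathcal L$ is a limit of vectors $x=(1+\cM)^{-1}x_0$ with
$x_0$ fixed, and for these $x\cdot\cM x\le|x_0|^2/4$. By (\ref{massform}), in
the bases of singular vectors, the quantities
\[
(\sigma_i\pm\sigma_j)(\xi_{ij}\pm t_{ij})\quad(i,j\le3),\qquad
\sigma_it_{ij}\quad(i\le3<j)
\]
stay bounded. There are three cases.
\begin{itemize}
\item If $n=1$, then $\xi_{12}=\xi_{13}=0$ on $\mathcal L$. Four gluon
directions are orthogonal to $\mathcal L$, so $\tr Y(1-P)\ge4>8/3$.
\item If $n=2$, then $\xi_{ij}=-t_{ij}$ for $i\le2$, and $\xi_{33}$ is fixed by
the trace. Thus $\dim\mathcal L\le4$, and
$\tr Y(1-P)\ge4+3y_2+y_1>16/3$.
\item If $n=3$, then $\mathcal L$ lies in the algebra that annihilates
$W=\lim H^{-1/2}\Phi$. The matrix $H^{-1/2}\Phi\gamma\Phi^\dagger H^{-1/2}$ is a
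multiple of $H^{-1}$ plus $H^{-1/2}\cD H^{-1/2}$, and the latter tends to zero.
So $W\gamma W^\dagger$ is semidefinite, and Lemma 1 gives
$\tr Y(1-P)\ge7+w$. \hfill$\square$
\end{itemize}

To finish the proof of Theorem 3, let $N(s)=\int_0^sd\nu$. From (\ref{nu}) and
(\ref{ularge}),
\[
N(s)\le\frac{m^2s^2}{32g^2\Lambda^2}\quad\text{for all }s,\qquad
\tfrac83N(s)\sim u(s)\quad\text{as }s\to\infty .
\]
Integrate (\ref{count}) over $s\ge\|\cD\|$. The omitted range of $s$ costs at
most $8N(\|\cD\|)$, which is at most $V_D$ by (\ref{range}). Therefore
\begin{equation}
V\ge(1-\eta)\,\theta\sum_i\tfrac83N(h_i/Z).
\label{bound1}
\end{equation}
Also, $Y\ge y_1$, and the eigenvalues of the gluon block interlace those of
$\cM$. With (\ref{jensen}), this gives
\begin{equation}
V\ge y_1\tr u(H).
\label{bound2}
\end{equation}
Average (\ref{bound1}) and (\ref{bound2}) with weights $1-\eta$ and $\eta$. The
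result is $V\ge\sum_iU(h_i)$, where $U\ge\eta y_1u$ everywhere and
$U\ge(1-\eta)^3\theta u$ beyond some value $\bar h$.

Let $\tilde u(h)=(1-\eta)^3\theta\,u(h/Z')$, with $Z'\ge1$. For $h\ge\bar h$ we
have $\tilde u\le U$. For $h\le\bar h$ and large enough $Z'$,
\[
\tilde u(h)\le\frac{m^2h}{Z'}\le\eta y_1\frac{u(\bar h)}{\bar h}\,h\le\eta y_1u(h)\le U(h).
\]
Theorems 1 and 2 now apply to the concave function $\tilde u$. They give
$\liminf M/M_0\ge[(1-\eta)^3\theta]^{1/4}$, and $\eta$ is arbitrary.

It remains to consider a fixed $D$-flat ray. If $H$ has rank less than three on
it, then $\cI=0$. Equations (\ref{master}) and (\ref{bound2}) then make the
energy grow at least linearly in $B$. Otherwise, apply Lemma 1 to
$W=H^{-1/2}\Phi$ and $\mathfrak h=\ker\cM$. If $\dim\mathfrak h=4$, all slepton
and Higgs fields vanish and $D$-flatness makes $H\propto1$, so the ray is of
$udd$ type. On every other ray,
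\[
\frac{V_{\rm soft}}{\tr u(H)}\to\frac18\tr Y(1-P)\ge1+\frac{y_1}8
\]
at large fields. Theorem 1 needs its hypothesis only at the field values that
occur in the configuration. The construction of $\tilde u$ can therefore be
repeated with $1+y_1/8$ in place of $\theta$. \hfill$\square$

\section{Stable B-balls as Dark Matter}

Ordinary matter has an energy of at least $m_N\approx0.93$~GeV per baryon.
Consider a state of total baryon number $B$, made of an arbitrary classical
configuration and of ordinary matter far away from it. In gluon mediation,
(\ref{main}) with $\mu=m_N$ shows that its energy is at least
\begin{equation}
(1-\epsilon)\min\{M_0(B),m_NB\},\qquad\epsilon=\left(\frac{m_N}{3m_*}\right)^2 .
\label{phase}
\end{equation}
For $m_*=2$~TeV, $\epsilon\approx2.4\times10^{-8}$.

Define $B_c$ by $M_0(B_c)=m_NB_c$. By concavity, $M_0(B)/B$ is non-increasing.
For $B<B_c$, no configuration has a binding energy greater than
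$\epsilon m_NB$ relative to ordinary matter. For $B>B_c$, a $udd$ ball can
release at most a fraction $\epsilon$ of its mass in a transition to any such
state. This covers fission, a change of flat direction, the growth of gauge
fields, and the emission of nucleons and leptons, in any combination.

Dropping the $O(L^{-2})$ terms in (\ref{massGM}), one finds
\begin{equation}
B_c=\left(\frac{32\pi^2m\Lambda L_c}{g\,m_N^2}\right)^2,\qquad
L_c=2\ln\frac{4\pi\kappa\,mL_c}{\sqrt e\,m_N}.
\end{equation}
For $m=2$~TeV, $\Lambda=10^6$~GeV and $g=1$, this gives $L_c\approx22$ and
$B_c\approx3\times10^{26}$. Single-field calculations with realistic messenger
scales already place the threshold far above $10^{12}$~\cite{hno}. Equation
(\ref{phase}) shows that it cannot be lowered appreciably by any other
arrangement of the scalar and gauge fields.

\section{Conclusion}

In the classical gauge-mediated model studied here, the $udd$ ball gives the
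ground-state energy at large baryon number. With gluon mediation this holds to
the explicit accuracy (\ref{sandwich}) at every $B$, and the large-charge mass
is given by (\ref{massGM}). With electroweak mediation it holds asymptotically,
and a soliton on any other fixed flat direction is heavier by a finite factor.

I have not shown that the $udd$ ball is the exact minimizer at finite $B$; it
could still relax within the margin (\ref{sandwich}). The constant in the
$O(L^{-2})$ term and the rate of convergence in Theorem 3 have not been
computed. Running couplings, fermions inside the soliton, gravity and
baryon-number violation lie outside the model, and their effects can exceed the
errors quoted above. Whether a relic soliton formed on another direction
converts to the $udd$ ball within the age of the Universe is a separate,
dynamical question~\cite{hno}.

\end{document}
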